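\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\xn}{\mathbf x_n}
\newcommand{\hl}{\hat\lambda_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{First-order optimality of the maximum marginal likelihood estimator\\ for arbitrary priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum marginal likelihood estimator of a hyper-parameter when the observations are independent. Rousseau and Szabo located this estimator up to a diverging factor, under sieve, entropy and testing conditions. We prove that it minimises the Kullback--Leibler divergence from the truth to the marginal law of the data up to a factor $1+o(1)$. In Gaussian models, and in models whose densities are bounded below by a multiple of the true one, the individual priors are arbitrary and none of those conditions is needed. In other models we require a one-sided tail condition on the likelihood ratios. The bound is non-asymptotic, and a matching lower bound shows that its remainder has the optimal order. The hierarchical posterior satisfies a similar bound. We give applications to regression, classification and density estimation.
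\end{abstract}

\section{Introduction}

Let $\{\Pi(\cdot|\lambda),\lambda\in\Lambda_n\}$ be a family of priors on the parameter $\theta$ of a model with likelihood $p^n_\theta(\xn)$. A standard empirical Bayes way of choosing among them is the maximum marginal likelihood estimator (MMLE)
\[
\hl\in\operatorname*{argmax}_{\lambda\in\Lambda_n}\bar m(\xn|\lambda),\qquad \bar m(\xn|\lambda)=\int p^n_\theta(\xn)\,d\Pi(\theta|\lambda).
\]
In regular parametric models the limit of $\hl$ is known exactly \cite{PRS,RRP}. For Gaussian priors in Gaussian models the marginal likelihood is explicit, and $\hl$ has been studied by direct computation \cite{Wahba,SVZ,KSVZ}.

The general nonparametric result is due to Rousseau and Szabo \cite{RS}. They define a rate $\eps_n(\lambda)$ at the true parameter $\theta_0$ by
\begin{equation}\label{eq:eps}
\Pi\big(\|\theta-\theta_0\|\le K\eps_n(\lambda)\,\big|\,\lambda\big)=e^{-n\eps_n(\lambda)^2},
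\end{equation}
and let $\eps_{n,0}$ be the smallest of these rates, truncated below so that $n\eps_{n,0}^2\gg\log n$. Their Theorem 2.1 states that $\eps_n(\hl)\le M_n\eps_{n,0}$ with probability tending to one, where $M_n\to\infty$. It assumes sieves, entropy bounds and tests that remain valid under perturbation of $\lambda$. Contraction rates for empirical Bayes posteriors are obtained in \cite{RS,DRRS}, and under simpler conditions by Zhang and Gao \cite{ZG}. These results also rest on tests, and they determine only orders of magnitude.

This leaves open which deterministic quantity the MMLE actually minimises, and whether the testing conditions are needed to locate it. We answer both questions for independent observations. The quantity is
\begin{equation}\label{eq:D}
D_n(\lambda)=\KL\big(p^n_{\theta_0},\bar m(\cdot|\lambda)\big),\qquad D_{n,0}=\inf_{\lambda\in\Lambda_n}D_n(\lambda).
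\end{equation}
By the chain rule, $D_n(\lambda)$ is the sum of the Kullback--Leibler risks of the $n$ successive posterior predictive densities under $\Pi(\cdot|\lambda)$.

The simplest case of our main result is the following. Take any $N\ge3$ priors in a Gaussian regression model, or in a model where $p_\theta\ge p_{\theta_0}/B$ for all $\theta$. Then
\begin{equation}\label{eq:intro}
E_0D_n(\hl)\le D_{n,0}+2\sqrt{b\,D_{n,0}\log N}+6b\log N,
\end{equation}
with $b=1$ in the first case and $b=4B$ in the second. Hence $D_n(\hl)/D_{n,0}\to1$ as soon as $b\log N=o(D_{n,0})$. Theorem \ref{thm:main} extends this to continuous hyper-parameters and to unbounded likelihood ratios. When tests are available, it gives the conclusion of \cite{RS} with an explicit constant in place of $M_n$. When they are not, that conclusion can fail while \eqref{eq:intro} still holds.

One would like to have $D_n(\hl)/D_{n,0}\to1$ with no condition on the model at all. Theorem \ref{thm:lower} shows that this is false, and that our remainder has the exact worst-case order in each of its parameters. In particular the dependence on $B$ must be linear, although each log-likelihood ratio is bounded below by $-\log B$.

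The difficulty in \eqref{eq:intro} is that the same divergence appears on both sides. The classical argument of Barron and Cover \cite{BC}, see also \cite{TZ}, gives a R\'enyi divergence on the left, and this can be much smaller. We close the gap with a dimension-free triangle inequality for the Kullback--Leibler divergence to an arbitrary mixture of product measures (Theorem \ref{thm:tri}). Its Gaussian case follows from the convexity argument of Chen \cite{Chen}, which is related to \cite{PV}. The general case is proved by a sequential coupling in the style of Marton \cite{Marton}, with a kernel that is not allowed to depend on $\theta$. For Gaussian mixtures with compactly supported mixing laws, dimension-free comparisons of divergences are given in \cite{LM}. Here one of the two measures is a product and the mixing law is unrestricted.

We do not treat dependent observations, which the framework of \cite{RS} allows. Also, our results concern the hyper-parameter and the predictive risk. They do not give posterior contraction without further conditions, which can fail even for a single prior \cite{BSW}.

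The general results are in Section \ref{sec:main} and the applications in Section \ref{sec:appl}. Section \ref{sec:proofs} proves the former and the appendix proves the latter.

\subsection{Notations and setup}

Under $\theta$, the coordinates of $\xn=(x_1,\dots,x_n)$ are independent and $x_i$ has density $p_{\theta,i}$. We write $P_\theta^n$ for the joint law, $\ell_n(\theta)=\log p^n_\theta(\xn)$, and $P_0$, $E_0$ for probability and expectation under $\theta_0$. The truth need not lie in the support of any prior. All spaces are standard Borel, densities and priors are jointly measurable, and $\hl$ is a measurable maximiser. We assume that $D_{n,0}<\infty$.

For a measure $\nu$ on the parameter space with total mass at most one, put
\[
P_\nu=\int P^n_\theta\,d\nu(\theta),\qquad m_\nu=\int e^{\ell_n(\theta)-\ell_n(\theta_0)}d\nu(\theta),\qquad D(\nu)=\KL(P_0,P_\nu)=-E_0\log m_\nu .
\]
Then $E_0m_\nu\le1$ and $D(\nu)\in[0,\infty]$. For $\nu=\Pi(\cdot|\lambda)$ we write $m(\xn|\lambda)$ for $m_\nu$, and $D(\nu)=D_n(\lambda)$. Finally $y_+=\max(y,0)$, $\log_+=(\log)_+$, and $|\cdot|$ is the Euclidean norm.

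\section{Asymptotic behaviour of the MMLE and of the hyper-posterior}\label{sec:main}

For $B\ge1$, we measure how far the densities under $\theta$ fall below the true ones by
\[
V_B(\theta)=\sum_{i=1}^nE_0\Big[\log_+^2\frac{p_{\theta_0,i}(x_i)}{B\,p_{\theta,i}(x_i)}\Big].
\]
It vanishes if $p_{\theta,i}\ge p_{\theta_0,i}/B$ for all $i$. Large likelihood ratios do not enter it. We call a sub-probability measure $\nu$ \emph{$(b,v)$-regular} in either of two cases.
\begin{itemize}
\item (G) The $x_i$ are Gaussian under every $\theta$, including $\theta_0$, with variances that do not depend on $\theta$. Here $b=1$, $v=0$, and $\nu$ is arbitrary.
\item (L) The model is arbitrary, $b=4B$, and $V_B(\theta)\le v$ for $\nu$-almost every $\theta$.
\end{itemize}
The next condition reduces the family of priors to finitely many regular measures.
\begin{itemize}
\item (R) There are $N\ge3$, $\gamma\ge0$, $(b,v)$-regular measures $\nu_1,\dots,\nu_N$ and a measurable map $l:\Lambda_n\to\{1,\dots,N\}$ such that $D_n(\lambda)\le D(\nu_{l(\lambda)})+\gamma$ for all $\lambda\in\Lambda_n$.
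\end{itemize}
All these objects may depend on $n$ and $\theta_0$. They play no part in computing $\hl$. The reduction is accurate at the MMLE on the event
\begin{equation}\label{eq:Omega}
\Omega_n=\big\{m(\xn|\hl)\le e^{\gamma}m_{\nu_{l(\hl)}}\big\}.
\end{equation}

\begin{rem}\label{rem:finite}
Suppose that $\Lambda_n$ has at most $N$ elements. If the priors are regular, take them as the $\nu_l$. Then $\gamma=0$ and $\Omega_n$ is the whole sample space. In any other model, take their restrictions to $\{V_B\le v\}$. Then (R) holds automatically, and $\Omega_n$ only asks that the empirical Bayes posterior give mass at least $e^{-\gamma}$ to this set. For the continuous families of Section \ref{sec:appl}, $\log N=O(\log n)$ and $\gamma=O(1)$.
\end{rem}

\subsection{Location of the MMLE}

For $D\ge0$ define the remainder
\[
r_n(D)=2\sqrt{bD\log N}+2\sqrt{v\log N}+6b\log N+3\gamma .
\]

\begin{thm}\label{thm:main}
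Under (R),
\begin{equation}\label{eq:main}
E_0\big[D_n(\hl)\one_{\Omega_n}\big]\le D_{n,0}+r_n(D_{n,0}),
\end{equation}
and for every $z>0$,
\begin{equation}\label{eq:dev}
P_0\big(D_n(\hl)>D_{n,0}+z\big)\le \frac{r_n(D_{n,0})}{z}+\Big(1+\frac{D_{n,0}}z\Big)P_0(\Omega_n^c).
\end{equation}
In particular, if $P_0(\Omega_n)\to1$ and $b\log N+\sqrt{v\log N}+\gamma=o(D_{n,0})$, then
\[
D_n(\hl)/D_{n,0}\longrightarrow1\quad\text{in $P_0$-probability.}
\]
\end{thm}

The proof is in Section \ref{sec:pfmain}. Inequality \eqref{eq:intro} follows by Remark \ref{rem:finite}. There is no logarithmic floor on $D_{n,0}$: for a fixed number of priors and fixed $b,v$, it is enough that $D_{n,0}\to\infty$.

To pass from $D_n(\lambda)$ to the rate \eqref{eq:eps} one needs tests. They are needed for one $\lambda$ at a time, under the unperturbed likelihood, and their level may tend to zero arbitrarily slowly.

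\begin{cor}\label{cor:RS}
Let $\eps_n(\lambda)$ satisfy \eqref{eq:eps}. Assume (R), with $P_0(\Omega_n)\to1$ and $b\log N+\sqrt{v\log N}+\gamma=o(n\eps_{n,0}^2)$. Let $M,M_1,M_2$ be constants with $M^2>M_1^2(1+M_2^2)$, and suppose that:
\begin{enumerate}
\item[(i)] for some $\lambda_0\in\Lambda_n$ with $\eps_n(\lambda_0)\le M_1\eps_{n,0}$, we have $\KL(P_0,P_\theta^n)\le M_2^2n\eps_n(\lambda_0)^2$ whenever $\|\theta-\theta_0\|\le K\eps_n(\lambda_0)$;
\item[(ii)] for each $\lambda$ with $\eps_n(\lambda)>M\eps_{n,0}$ there is a test $\phi_\lambda$ such that $\sup_\lambda E_0\phi_\lambda\to0$ and
\[
\int_{\|\theta-\theta_0\|>K\eps_n(\lambda)}P^n_\theta(1-\phi_\lambda)\,d\Pi(\theta|\lambda)\le e^{-M^2n\eps_{n,0}^2}.
\]
\end{enumerate}
Then $P_0\big(\eps_n(\hl)\le M\eps_{n,0}\big)\to1$.
\end{cor}

Condition (i) is part of (B1) in \cite{RS}, and tests as in (ii) are what their sieve and entropy conditions serve to construct.

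\begin{rem}
Without tests, $\eps_n(\lambda)$ is the wrong criterion. Let $\xn\sim N(\sqrt n\theta,I_n)$ and $\theta_0=0$. Under the first prior let $\sqrt n\theta\sim N(0,n^{-1/3}I_n)$. Under the second let $\sqrt n\theta_1\sim N(0,e^{2\sqrt n})$, with the other coordinates equal to zero. Then $D_n(1)\le n^{1/3}/4$ and $n\eps_n(1)^2\gtrsim n^{2/3}$, while $D_n(2)\sim n\eps_n(2)^2\sim\sqrt n$. By \eqref{eq:intro}, $P_0(\hl=1)\to1$. So $\eps_n(\hl)/\eps_{n,0}\gtrsim n^{1/12}$ with probability tending to one.
\end{rem}

\subsection{Optimality of the remainder}

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For all $B\ge2$, $v\ge0$, $D\ge1$ and integers $N\ge3$, there are an i.i.d.\ model, a sample size $n$ and $N$ priors satisfying (L), such that $D_{n,0}\le D$ and
\[
P_0\Big(D_n(\hl)\ge D+c\big\{\sqrt{(BD+v)\log N}+B\log N\big\}\Big)\ge\frac13 .
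\]
\end{thm}

The proof is in Section \ref{sec:pflower}. Together, Theorems \ref{thm:main} and \ref{thm:lower} show that over all problems with $N$ priors satisfying (L) and $D_{n,0}\le D$,
\[
\sup\big\{E_0D_n(\hl)-D_{n,0}\big\}\asymp\sqrt{(BD+v)\log N}+B\log N,
\]
with absolute constants. Thus neither $B\log N=o(D_{n,0})$ nor $v\log N=o(D_{n,0}^2)$ can be weakened in Theorem \ref{thm:main}.

\subsection{The hierarchical Bayes method}

Let $\tilde\pi$ be a hyper-prior on $\Lambda_n$, and let $\tilde\lambda_n$ be a draw from the hyper-posterior $\tilde\pi(\cdot|\xn)$. Define $\tilde\Omega_n$ by \eqref{eq:Omega} with $\tilde\lambda_n$ in place of $\hl$, and put
\[
\tilde D_n=\inf_{z\ge0}\big\{D_{n,0}+z-\log\tilde\pi\big(\lambda:\,D_n(\lambda)\le D_{n,0}+z\big)\big\}.
\]

\begin{thm}\label{thm:hier}
Under (R), $E_0\big[D_n(\tilde\lambda_n)\one_{\tilde\Omega_n}\big]\le\tilde D_n+r_n(\tilde D_n)$.
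\end{thm}

Suppose that $\tilde\pi(D_n\le(1+\delta)D_{n,0})\ge e^{-o(D_{n,0})}$ for each $\delta>0$. Then $\tilde D_n/D_{n,0}\to1$. If also $P_0(\tilde\Omega_n)\to1$ and $r_n(D_{n,0})=o(D_{n,0})$, it follows that the hyper-posterior concentrates on the same sets $\{D_n\le(1+\delta)D_{n,0}\}$ as the MMLE.

\subsection{A triangle inequality for mixtures}

Theorems \ref{thm:main} and \ref{thm:hier} rest on the following inequality, which is proved in Section \ref{sec:pftri}.

\begin{thm}\label{thm:tri}
Let $\nu$ be $(b,v)$-regular and let $R$ be any probability measure on the sample space. If $s=\KL(R,P_\nu)$ and $t=\KL(R,P_0)$ are finite, then
\[
\KL(P_0,P_\nu)\le\big(\sqrt s+\sqrt{bt}\big)^2+2\sqrt{vt}.
\]
\end{thm}

One consequence is a law of large numbers for the log marginal likelihood, uniform over priors. It is a precise form of the heuristic in \cite{RS} that $-\log m(\xn|\lambda)$ is of order $n\eps_n(\lambda)^2$.

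\begin{cor}\label{cor:lln}
If $\nu$ is $(b,v)$-regular and $D(\nu)<\infty$, then
\[
E_0\big|\log m_\nu+D(\nu)\big|\le2\sqrt{bD(\nu)}+2\sqrt v+3b .
\]
\end{cor}

\section{Application to sequence parameters}\label{sec:appl}

Let $W=(W_1,\dots,W_n)$ be a random vector. For $\lambda=(k,\tau,\alpha)$, let $\Pi(\cdot|\lambda)$ be the law of
\begin{equation}\label{eq:prior}
\theta_j=\tau j^{-\alpha-1/2}W_j\one\{j\le k\},\qquad 1\le j\le n.
\end{equation}
We fix $c\ge1$ and let $\Lambda_n$ be any Borel subset of $\{1,\dots,n\}\times[e^{-n^c},e^{n^c}]\times[-1/2,n^c]$. This includes the truncation, scale and regularity families (T1)--(T3) of \cite{RS}. It also allows the three hyper-parameters to be fitted together.

\subsection{Nonparametric regression}

Let $x_i=\sum_{j\le n}\theta_je_j(t_i)+Z_i$, where the $Z_i$ are independent standard normal and the $e_j$ are orthonormal for the empirical inner product.

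\begin{prop}\label{prop:reg}
Let $W$ have any law on $\RR^n$, $n\ge2$. If $|\theta_0|\le n$ and $D_{n,0}\le n$, then
\[
E_0D_n(\hl)\le D_{n,0}+C\big(\sqrt{D_{n,0}\log n}+\log n\big),
\]
where $C$ depends only on $c$.
\end{prop}

The coordinates of $W$ may be dependent, discrete or without moments, and $\theta_0$ need not be smooth. We obtain $D_n(\hl)/D_{n,0}\to1$ in $L^1$ whenever $\log n\ll D_{n,0}\le n$.

\subsection{Classification}

Let the $x_i$ be independent Bernoulli variables, with arbitrary true success probabilities. They are modelled as $\Psi(\theta_i)$, where $\Psi:\RR\to[\epsilon,1-\epsilon]$ is differentiable and $|y\Psi'(y)|\le1$. An example is the logistic link with label noise $\epsilon$.

\begin{prop}\label{prop:class}
Let $\Pi(\cdot|\tau)$ be the law of $\tau W$, for any random vector $W$, and let $\Lambda_n=[e^{-n},e^n]$. With $H=\epsilon^{-1}\log(n/\epsilon)$ and an absolute constant $C$,
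\[
E_0D_n(\hat\tau_n)\le D_{n,0}+C\big(\sqrt{D_{n,0}H}+H\big).
\]
\end{prop}

\subsection{Density estimation in the log-linear model}

Let the $x_i$ be i.i.d.\ on $[0,1]$ with a density satisfying $c_0\le f_0\le1/c_0$. The model is $f_\theta\propto\exp(\sum_{j\le n}\theta_j\varphi_j)$, where $(\varphi_j)$ is the trigonometric basis without the constant function. The likelihood ratios are now unbounded under the priors \eqref{eq:prior}. Put $J=\lceil\sqrt n\rceil$.

\begin{prop}\label{prop:dens}
Assume that, for positive constants $c_1,C_1$, we have $\max_jEe^{c_1|W_j|}\le C_1$. Assume also that every $\lambda\in\Lambda_n$ satisfies $\tau\le n^c$ and
\begin{equation}\label{eq:high}
\Pi\Big(\big\|\textstyle\sum_{j>J}\theta_j\varphi_j\big\|_\infty>2\,\Big|\,\lambda\Big)\le e^{-c_1\sqrt n}.
\end{equation}
If $\log n\ll D_{n,0}\ll\sqrt n$, then $D_n(\hl)/D_{n,0}\to1$ in $P_0$-probability.
\end{prop}

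Condition \eqref{eq:high} is trivial when $k\le J$. For independent standard normal $W_j$ it holds when $\alpha\ge1/2$ and $\tau\le n^{\alpha/2-1/4}$. Indeed, the sum then has variance at most $2n^{-1/2}$ at each point. By Bernstein's inequality its supremum norm is at most twice its maximum modulus over $13n$ equispaced points. So the probability is at most $26ne^{-\sqrt n/4}$. These cases contain the ranges of hyper-parameters used for this model in \cite[Propositions 3.3--3.5]{RS}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:tri}}\label{sec:pftri}

\paragraph{Case (G).} We follow Chen \cite{Chen}. Let $\xi$ be a Brownian motion in $\RR^n$. The Bou\'e--Dupuis formula \cite{BD}, in the form of \cite[Theorem 9]{Lehec}, states that for measurable $f$ bounded below,
\[
\log Ee^{f(\xi_1)}=\sup_uE\Big[f\Big(\xi_1+\int_0^1u\Big)-\frac12\int_0^1|u|^2\Big],
\]
where the supremum is over adapted processes $u$. If $f$ is convex and $0<\beta<1$, then
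\[
\beta f\Big(\xi_1+\int u\Big)-\frac12\int|u|^2\le\beta(1-\beta)f(\xi_1)+\beta^2\Big[f\Big(\xi_1+\int\frac u\beta\Big)-\frac12\int\Big|\frac u\beta\Big|^2\Big].
\]
Therefore $\log Ee^{\beta f(\xi_1)}\le\beta(1-\beta)Ef(\xi_1)+\beta^2\log Ee^{f(\xi_1)}$.

Let $Z$ be the standardised noise vector, and $\eta_\theta$ the standardised difference of the means under $\theta$ and $\theta_0$. Then $m_\nu=\int e^{\langle\eta_\theta,Z\rangle-|\eta_\theta|^2/2}d\nu(\theta)$. So $f=\log(m_\nu+\delta)$ is a finite convex function of $Z$, bounded below. Letting $\delta\downarrow0$ gives $\log E_0m_\nu^\beta\le-\beta(1-\beta)D(\nu)$. By the variational formula for relative entropy,
\[
\beta(t-s)=\beta\int\log m_\nu\,dR\le t+\log E_0m_\nu^\beta\le t-\beta(1-\beta)D(\nu).
\]
Hence $D(\nu)\le t/\beta+s/(1-\beta)$. The infimum over $\beta$ is $(\sqrt s+\sqrt t)^2$.

\paragraph{Case (L).} We first treat one coordinate. For probability densities $p$ and $r$, put
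\[
a=(1-p/r)_+,\qquad\delta=\int ra=\int(p-r)_+,
\]
with $a=0$ where $r=0$. Define a Markov kernel $T=T_{p,r}$ by
\begin{equation}\label{eq:T}
T\rho=\frac{(1-a)\rho+\big(\int a\rho\big)p+(p-r)_+}{1+\delta}.
\end{equation}
Given an input $y$, it keeps $y$ with probability $(1-a(y))/(1+\delta)$, and otherwise draws a new point. Since $(1-a)r=\min(p,r)$, we have $Tr=p$.

\begin{lemma}\label{lem:step}
Let $(\rho,q)$ be a random pair of probability densities with $E\rho=r$. Suppose that
\[
s=E\,\KL(\rho,q),\qquad t=\KL(r,p),\qquad w=E\int p\log_+^2\frac p{Bq}
\]
are finite. Then $E\,\KL(T\rho,q)\le(\sqrt s+2\sqrt{Bt})^2+2\sqrt{wt}$.
\end{lemma}

\begin{proof}
Write $\sigma=T\rho$. Up to null sets, $\rho=\sigma=0$ on $\{p=0\}$ and $q>0$ on $\{p>0\}$. At each point put
\[
\phi(y)=y\log(y/q)-y+q,\qquad\psi=\sqrt{2\phi}.
\]
Then $\KL(\rho,q)=\int\phi(\rho)$, and likewise for $\sigma$. From $\phi(y)=q\int_0^{\log(y/q)}ze^zdz$ we get
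\begin{equation}\label{eq:phi}
2\phi(y)\ge\min(y,q)\log^2(y/q).
\end{equation}

\emph{A pointwise bound.} Put $L=\log_+(p/(Bq))$ and
\[
\Delta_1=2(\sqrt\rho-\sqrt\sigma)_+,\qquad\Delta_2=(\sigma-\rho)_+/\sqrt p,
\]
with $L=\Delta_2=0$ on $\{p=0\}$. We claim that
\begin{equation}\label{eq:point}
\phi(\sigma)\le\tfrac12\big(\psi(\rho)+\Delta_1+\sqrt B\Delta_2\big)^2+\Delta_2\sqrt p\,L .
\end{equation}
This is trivial where $p=0$. Suppose that $p>0$ and $\sigma\le\rho$. By \eqref{eq:phi}, $\psi'(y)=\log(y/q)/\psi(y)\ge-y^{-1/2}$ for $y\ne q$. Hence $\psi(\sigma)\le\psi(\rho)+\Delta_1$, which gives \eqref{eq:point}.

Now suppose that $\sigma>\rho$, and put $q'=\max(q,p/B)=qe^L$. If $\rho>q'$, then \eqref{eq:phi} with $q'$ in place of $q$ gives
\[
\phi(\rho)\ge\int_{q'}^\rho\log(y/q')\,dy\ge\tfrac12q'\log^2(\rho/q').
\]
So in all cases $\log_+(\rho/q')\le\psi(\rho)/\sqrt{q'}$. For $y\ge\rho$ it follows that
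\[
\phi'(y)=L+\log\frac y{q'}\le L+\frac{\psi(\rho)}{\sqrt{q'}}+\frac{y-\rho}{q'}.
\]
Integrating from $\rho$ to $\sigma$ and using $1/q'\le B/p$ proves \eqref{eq:point}.

\emph{The size of $\Delta_1$ and $\Delta_2$.} Write $\|g\|^2=E\int g^2$, and put
\[
h_1^2=4\int(\sqrt r-\sqrt p)_+^2=4\int r\big(1-\sqrt{1-a}\big)^2,\qquad h_2^2=\int\frac{(p-r)_+^2}p .
\]
The function $r\log(r/p)-r+p$ is at least $2(\sqrt r-\sqrt p)^2$ when $r\ge p$, and at least $(p-r)^2/(2p)$ when $r\le p$. Hence $h_1^2+h_2^2\le2t$, and so $h_1+h_2\le2\sqrt t$. By Cauchy--Schwarz, $\delta\le h_2$.

By \eqref{eq:T}, $\sqrt\sigma\ge\sqrt\rho\sqrt{1-a}\,(1-\delta/2)$. Thus $\Delta_1\le2\sqrt\rho(1-\sqrt{1-a})+\delta\sqrt\rho$. Since $E\rho=r$, this gives $\|\Delta_1\|\le h_1+h_2$.

Again by \eqref{eq:T}, $\Delta_2\le(\int a\rho)\sqrt p+(p-r)_+/\sqrt p$. Moreover $E(\int a\rho)^2\le\int a^2r\le h_1^2$, because $a\le2(1-\sqrt{1-a})$. So $\|\Delta_2\|\le h_1+h_2$ as well.

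As $\Delta_1\Delta_2=0$, we obtain $\|\Delta_1+\sqrt B\Delta_2\|^2\le4(1+B)t\le8Bt$. Also $\|\psi(\rho)\|^2=2s$ and $\|\sqrt pL\|^2=w$. Integrating \eqref{eq:point} and applying the Minkowski and Cauchy--Schwarz inequalities proves the lemma.
\end{proof}

We return to the theorem. Let $Y\sim R$, and given $Y$ draw $\theta$ from the posterior, which is proportional to $p_\theta^n(Y)\,d\nu(\theta)$. The law of $(\theta,Y)$ has divergence $s$ from the measure $\nu(d\theta)P_\theta^n(dy)$. Let $r_i$ be the conditional density of $Y_i$ given $Y_{<i}$, and $\rho_i$ its conditional density given $(\theta,Y_{<i})$. Then $E[\rho_i|Y_{<i}]=r_i$. With $s_0=\KL(\mathcal L(\theta),\nu)\ge0$, the chain rule gives
\begin{equation}\label{eq:chain}
\sum_iE\,\KL(\rho_i,p_{\theta,i})=s-s_0,\qquad\sum_iE\,\KL(r_i,p_{\theta_0,i})=t .
\end{equation}

Let $T_i=T_{p_{\theta_0,i},r_i}$. This kernel depends on $Y_{<i}$ but not on $\theta$. Given $(\theta,Y)$, draw $X_1,\dots,X_n$ independently, with $X_i$ the output of $T_i$ at the input $Y_i$. Given $Y_{<i}$, the vector $X_{<i}$ is independent of $(\theta,Y_i,X_i)$. This has two consequences.
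\begin{itemize}
\item Given $(Y_{<i},X_{<i})$, the density of $X_i$ is $T_ir_i=p_{\theta_0,i}$. Hence $X\sim P_0$.
\item Given $(\theta,Y_{<i},X_{<i})$, the density of $X_i$ is $T_i\rho_i$.
\end{itemize}
Data processing, the chain rule and the convexity of the divergence now give
\[
\KL(P_0,P_\nu)\le s_0+\sum_iE\,\KL\big(\mathcal L(X_i|\theta,X_{<i}),p_{\theta,i}\big)\le s_0+\sum_iE\,\KL(T_i\rho_i,p_{\theta,i}).
\]
Apply Lemma \ref{lem:step} to the pair $(\rho_i,p_{\theta,i})$, conditionally on $Y_{<i}$. The expectations of the terms $w$ sum to $EV_B(\theta)$. This is at most $v$, since the law of $\theta$ is absolutely continuous with respect to $\nu$. By \eqref{eq:chain} and Cauchy--Schwarz,
\[
\KL(P_0,P_\nu)\le s_0+\big(\sqrt{s-s_0}+2\sqrt{Bt}\big)^2+2\sqrt{vt}\le\big(\sqrt s+2\sqrt{Bt}\big)^2+2\sqrt{vt}.\qquad\qed
\]

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:hier}}\label{sec:pfmain}

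Let $\check\lambda$ be any estimator, possibly randomised, and let $\Omega$ be the event \eqref{eq:Omega} for $\check\lambda$. Suppose that $\nu$ is a probability measure with $D=D(\nu)<\infty$ and
\begin{equation}\label{eq:ratio}
E_0\big[m_\nu/m(\xn|\check\lambda)\big]\le1 .
\end{equation}
We show that $E_0[D_n(\check\lambda)\one_\Omega]\le D+r_n(D)$.

Write $H=\log N\ge1$. Using $\log_+y\le y/e$ twice,
\[
E_0\big[-\one_\Omega\log m(\xn|\check\lambda)\big]\le D+E_0\log_+m_\nu+E_0\log_+\frac{m_\nu}{m(\xn|\check\lambda)}\le D+H .
\]
Let $A_l=\Omega\cap\{l(\check\lambda)=l\}$ and $\pi_l=P_0(A_l)$, and discard the indices with $\pi_l=0$. Let $R_l$ be the law of $\xn$ given $A_l$. Its density with respect to $P_0$ is at most $1/\pi_l$. Hence
\[
t_l:=\KL(R_l,P_0)\le\log(1/\pi_l),\qquad s_l:=\KL(R_l,P_{\nu_l})=t_l-E_0[\log m_{\nu_l}|A_l].
\]
Since $\sum\pi_l\le1$ and $N\ge3$, we have $\sum\pi_lt_l\le H$. By the definition of $\Omega$ and the bound above, $\sum\pi_ls_l\le D+\gamma+2H$. Apply Theorem \ref{thm:tri} to each pair $(\nu_l,R_l)$. Then (R) and Cauchy--Schwarz give
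\[
E_0[D_n(\check\lambda)\one_\Omega]\le\gamma+\sum_l\pi_lD(\nu_l)\le\gamma+\big(\sqrt{D+\gamma+2H}+\sqrt{bH}\big)^2+2\sqrt{vH}.
\]
The cross term is at most $2\sqrt{bHD}+bH+\gamma+2H$. As $b\ge1$, the right side is at most $D+r_n(D)$.

The MMLE satisfies \eqref{eq:ratio} with $\nu=\Pi(\cdot|\lambda)$, for any $\lambda\in\Lambda_n$ with $D_n(\lambda)<\infty$. Taking the infimum over $\lambda$ gives \eqref{eq:main}. It follows that
\[
E_0\big[(D_n(\hl)-D_{n,0})\one_{\Omega_n}\big]\le r_n(D_{n,0})+D_{n,0}P_0(\Omega_n^c).
\]
The integrand is nonnegative, so Markov's inequality gives \eqref{eq:dev}. For the last claim of Theorem \ref{thm:main}, take $z=\delta D_{n,0}$.

The draw $\tilde\lambda_n$ satisfies \eqref{eq:ratio} with $\nu=\int\Pi(\cdot|\lambda)\,d\tilde\pi(\lambda)$, because the hyper-posterior has density $m(\xn|\lambda)/m_\nu$ with respect to $\tilde\pi$. Restricting $\tilde\pi$ to $\{D_n\le D_{n,0}+z\}$ and using Jensen's inequality gives $D(\nu)\le\tilde D_n$. This proves Theorem \ref{thm:hier}. \qed

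\subsection{Proof of Corollaries \ref{cor:RS} and \ref{cor:lln}}

For Corollary \ref{cor:RS}, restrict $\Pi(\cdot|\lambda_0)$ to the ball in (i). Jensen's inequality gives $D_{n,0}\le M_1^2(1+M_2^2)n\eps_{n,0}^2$. In particular $r_n(D_{n,0})=o(n\eps_{n,0}^2)$.

Let $\eps_n(\lambda)>M\eps_{n,0}$. By \eqref{eq:eps} and (ii), the test $\phi_\lambda$ accepts with probability at most $2e^{-M^2n\eps_{n,0}^2}$ under the marginal law $\bar m(\cdot|\lambda)$. Data processing gives
\[
D_n(\lambda)\ge(1-E_0\phi_\lambda)\big(M^2n\eps_{n,0}^2-\log2\big)-\log2=(M^2-o(1))\,n\eps_{n,0}^2,
\]
uniformly over such $\lambda$. Now apply \eqref{eq:dev} with $z$ a small multiple of $n\eps_{n,0}^2$.

For Corollary \ref{cor:lln}, write $D=D(\nu)$ and $A=\{\log m_\nu>-D\}$. We may assume that $P_0(A)=e^{-t}>0$. Put $g=E_0[\log m_\nu+D\,|\,A]$. The measure $R=P_0(\cdot|A)$ satisfies $\KL(R,P_0)=t$ and $\KL(R,P_\nu)=t+D-g\le t+D$. Theorem \ref{thm:tri} therefore gives
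\[
g\le(1+\sqrt b)^2t+2\sqrt t\big(\sqrt{bD}+\sqrt v\big).
\]
Since $\log m_\nu+D$ is centred, its mean absolute value is $2e^{-t}g$. The bounds $te^{-t}\le1/e$ and $\sqrt te^{-t}\le1/2$ finish the proof. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pflower}

We give two constructions. In both, $B,v,D,N$ are fixed and $n\to\infty$. The true law is uniform, and densities are taken with respect to it. Let $p_*$ equal $1/2$ on half of the space and $3/2$ on the other half. Its likelihood ratio tends to zero in probability. The prior with index $0$ puts mass $e^{-D}$ on the truth and the rest on $p_*$. Writing $m_l=m(\xn|l)$, we have $m_0\ge e^{-D}$ and $m_0\to e^{-D}$ in probability. In particular $D_{n,0}\le D$.

We use the following fact. If $\log m_l$ converges in law to $\zeta$, then $\liminf D_n(l)\ge-E\zeta$. Indeed, the positive parts are uniformly integrable because $E_0m_l\le1$, and Fatou's lemma applies to the negative parts.

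\paragraph{The terms in $B$.} We use random polynomials, as in Shamir's secret sharing scheme \cite{Shamir}. Let $q\ge4^n$ be prime. An observation is a point $(\xi_1,\dots,\xi_{N-1},u,y)$ of $\{0,1\}^{N-1}\times\mathbb F_q^2$. Put $\epsilon=1/B$ and $d=\lfloor(1-\epsilon)(n-z\sqrt n)/2\rfloor$, where $z$ is chosen below. For $1\le l<N$, the $l$th prior draws a uniform polynomial $g$ of degree less than $d$ and selects the density
\[
1-\xi_l+\xi_l\big(\epsilon+(1-\epsilon)\,q\,\one\{y=g(u)\}\big).
\]
This density is at least $1/B$, so $V_B=0$.

With probability at least $1-(n^2+2^n)/q$, the observed $u_i$ are distinct and no $d+1$ of the points $(u_i,y_i)$ lie on a polynomial of degree less than $d$. On this event, $g$ passes through $h$ given observed points with prior probability $q^{-h}\one\{h\le d\}$. Let $S_l$ be the number of observations with $\xi_l=1$. Expanding the likelihood gives
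\[
m_l=\sum_{h\le d}\binom{S_l}h(1-\epsilon)^h\epsilon^{S_l-h}.
\]
The $S_l$ are independent $\mathrm{Bin}(n,1/2)$ variables. Put $G(x)=-\log\Phi(-x)$, where $\Phi$ is the standard normal distribution function, and $\kappa=\sqrt{(B-1)/2}\ge\sqrt B/2$. By the central limit theorem, the variables $-\log m_l$ converge jointly in law to $G(\kappa(z-Z_l))$, with $Z_l$ independent standard normal.

Let $z_N$ be the median of $\max_{1\le l<N}Z_l$. Since $N\ge3$, we have $z_N\ge c'\sqrt{\log N}$ for an absolute $c'>0$. Let $x>0$ solve $G(x)=D$, and take $z=z_N+x/\kappa$. Then $P_0(\hl\ne0)\to1/2$. Since $G$ is convex, $\liminf D_n(l)\ge G(x+\kappa z_N)$ for $l\ge1$.

The Mills ratio bounds $(1+y)/3\le G'(y)\le1+y$ hold for $y\ge0$. The upper one gives $D\le(1+x)^2$. The lower one then gives
\[
G(x+\kappa z_N)\ge D+\frac{\kappa z_N\sqrt D}3+\frac{\kappa^2z_N^2}6 .
\]
This yields the terms $\sqrt{BD\log N}+B\log N$, and proves the theorem when $v\le B^2\log N$.

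\paragraph{The term in $v$.} Let $v>B^2\log N$. Put $\mu=\log(N-1)$ and $L=\sqrt{v/\mu}\ge2$. The sample space is $[0,1]$, and $I_1,\dots,I_{N-1}$ are disjoint intervals of length $\mu/n$. Let $p_l$ be the density equal to $e^{-L}$ on $I_l$ and constant elsewhere, so that $V_B\le\mu L^2=v$. The $l$th prior puts mass $e^{-D}$ on $p_l$ and the rest on $p_*$.

The variables $\log m_l$ converge jointly in law to $-D+\mu(1-e^{-L})-LS_l$, with $S_l$ independent Poisson of mean $\mu$. Some $S_l$ vanishes with probability at least $1-1/e$. Hence $\liminf P_0(\hl\ne0)\ge1-1/e$. For $l\ge1$,
\[
\liminf D_n(l)\ge D+(L-1)\mu\ge D+\tfrac12\sqrt{v\log(N-1)}.
\]
Taking the better of the two constructions proves the theorem. \qed

\appendix
\section{Proofs of the propositions}

As in \cite{DRRS,RS}, we compare nearby priors by writing them as images of the same vector $W$. For the family \eqref{eq:prior} and $0<\delta\le1$, partition $\Lambda_n$ into cells on which $k$ is constant and any two points satisfy
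\[
|\log(\tau/\tau')|+|\alpha-\alpha'|\log n\le\delta .
\]
Choose a point $\lambda_l$ in each cell, and let $l(\lambda)$ be the index of the cell of $\lambda$. If $\theta$ and $\theta'$ are the images of $W$ under $\lambda$ and $\lambda_{l(\lambda)}$, then
\begin{equation}\label{eq:cell}
|\theta_j-\theta_j'|\le2\delta\min(|\theta_j|,|\theta_j'|)\qquad\text{for all }j .
\end{equation}
When $1/\delta$ is polynomial in $n$, we can take $\log N=O(\log n)$.

\subsection{Proof of Proposition \ref{prop:reg}}

After a rotation, $\xn=\sqrt n\theta_0+Z$ with $Z\sim N(0,I_n)$. Put $\eta=\sqrt n(\theta-\theta_0)$ and
\[
A_\lambda(z)=-\log\int e^{-|z-\eta|^2/2}\,d\Pi(\theta|\lambda)\ge0 .
\]
Then $\hl$ minimises $A_\lambda(Z)$, and $D_n(\lambda)=E_0A_\lambda(Z)-n/2$. From $|z'-\eta|^2\le2|z-\eta|^2+2|z-z'|^2$ and Jensen's inequality,
\[
A_\lambda(z')\le2A_\lambda(z)+|z-z'|^2 .
\]
Average this over a standard normal $z$, and separately over a standard normal $z'$. Since $D_{n,0}\le n$, we get
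\begin{equation}\label{eq:crude}
A_{\hl}(Z)\le4n+|Z|^2,\qquad D_n(\hl)\le9n+3|Z|^2 .
\end{equation}
Let $F_n=\{|Z|\le2\sqrt n\}$. Then $P_0(F_n^c)\le e^{-n/2}$, so $E_0[D_n(\hl)\one_{F_n^c}]$ is bounded by an absolute constant. On $F_n$, the condition $|\theta-\theta_0|>7$ implies $|Z-\eta|>5\sqrt n$. By \eqref{eq:crude}, the empirical Bayes posterior gives such $\theta$ mass at most $e^{8n-25n/2}\le1/2$.

Take $\delta=1/(10n^2)$, and let $\nu_l$ be the restriction of $\Pi(\cdot|\lambda_l)$ to $\{|\theta-\theta_0|\le8\}$. Suppose that one of $\theta,\theta'$ lies in this ball. Its norm is at most $5n$, so \eqref{eq:cell} gives $|\theta-\theta'|\le1/n$. It follows that
\[
|\ell_n(\theta)-\ell_n(\theta')|\le U:=9+|Z|/\sqrt n .
\]
Hence $m(\xn|\lambda)\ge e^{-U}m_{\nu_{l(\lambda)}}$, and so $D_n(\lambda)\le D(\nu_{l(\lambda)})+10$. Moreover $|\theta-\theta_0|\le7$ implies $|\theta'-\theta_0|\le8$. So on $F_n$ we have $\frac12m(\xn|\hl)\le e^{11}m_{\nu_{l(\hl)}}$.

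Thus (R) holds in case (G) with $\gamma=12$, and $F_n\subset\Omega_n$. Now apply \eqref{eq:main}. \qed

\subsection{Proof of Proposition \ref{prop:class}}

Every prior satisfies (L) with $B=1/\epsilon$ and $v=0$. For every $W$, the derivative of $\ell_n(\tau W)$ with respect to $\log\tau$ is at most $n/\epsilon$ in absolute value. Split the range of $\log\tau$ into $N=\lceil2n^2/\epsilon\rceil$ equal intervals, and let $\nu_l$ be the prior at the centre of the $l$th. Then $|\log m(\xn|\tau)-\log m_{\nu_{l(\tau)}}|\le1$. So (R) holds with $\gamma=1$, and $\Omega_n$ is the whole sample space. Now apply \eqref{eq:main}. \qed

\subsection{Proof of Proposition \ref{prop:dens}}

Throughout, $n$ is large.

\emph{Large values of $W$.} We have $\|\theta\|_1\le n^{c+1}\|W\|_\infty$. The function $\log f_\theta$ is periodic, with Lipschitz constant at most $9n\|\theta\|_1$. Since $f_\theta$ integrates to one, $f_\theta\le1+9n\|\theta\|_1$. On $\{\|W\|_\infty>n^2\}$ the likelihood ratio is therefore at most $e^{c_1\|W\|_\infty/2}$. This set contributes at most $nC_1e^{-c_1n^2/2}\le e^{-n}$ to $m(\xn|\lambda)$, for all $\lambda$ and all data.

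\emph{Discretisation.} Take $\delta=n^{-c-4}/6$. On $\{\|W\|_\infty\le n^2\}$, \eqref{eq:cell} gives $\|\theta-\theta'\|_1\le1/(3n)$, and hence $|\ell_n(\theta)-\ell_n(\theta')|\le1$. Put $B=256e^{12}c_0^{-5}$. Let $\nu_l$ be the law of $\theta'$ restricted to the event $\{\|W\|_\infty\le n^2,\ f_{\theta'}\ge f_0/B\}$. It satisfies (L) with $v=0$. Let $Q_l$ be the contribution to $m(\xn|\lambda_l)$ of those $\theta$ for which $f_\theta\ge f_0/B$ fails. For $l=l(\lambda)$,
\begin{equation}\label{eq:sand}
e^{-1}m_{\nu_l}\le m(\xn|\lambda)\le e\,m_{\nu_l}+e\,Q_l+e^{-n}.
\end{equation}
The first inequality gives (R) with $\gamma=2$.

\emph{The terms $Q_l$.} Split $[0,1]$ into $13J$ equal intervals $I$. Suppose that $\|\sum_{j>J}\theta_j\varphi_j\|_\infty\le2$ and that
\begin{equation}\label{eq:bins}
\frac14\int_If_0\le\int_If_\theta\le4\int_If_0\qquad\text{for all }I .
\end{equation}
We claim that $f_\theta\ge f_0/B$. Let $\omega$ be the oscillation of $\sum_{j\le J}\theta_j\varphi_j$. By Bernstein's inequality, the derivative of this polynomial is bounded by $\pi J\omega$. So it varies by at most $\omega/4$ on each $I$. Comparing the intervals containing its maximum and its minimum gives $e^{\omega/2-4}\le16c_0^{-2}$. As $f_\theta\ge e^{-\omega-4}$, the claim follows.

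Let $F_n$ be the event that each $I$ contains between $\frac n2\int_If_0$ and $2n\int_If_0$ observations. Chernoff's bound gives $P_0(F_n)\to1$. It also gives $P_\theta^n(F_n)\le e^{-c_2\sqrt n}$ whenever \eqref{eq:bins} fails, for some $c_2>0$ depending only on $c_0$. Together with \eqref{eq:high}, this yields
\[
E_0[Q_l\one_{F_n}]\le e^{-c_1\sqrt n}+e^{-c_2\sqrt n}.
\]
Since $N$ is polynomial in $n$, there is $c_3>0$ such that $\max_lQ_l\le e^{-c_3\sqrt n}$ with probability tending to one.

\emph{Conclusion.} Choose $\lambda_0$ with $D_n(\lambda_0)\le D_{n,0}+1$. The negative part of $\log m(\xn|\lambda_0)$ has mean at most $D_{n,0}+2=o(\sqrt n)$. Hence $m(\xn|\hl)\ge e^{-c_3\sqrt n/2}$ with probability tending to one. By \eqref{eq:sand}, $m(\xn|\hl)\le2e\,m_{\nu_{l(\hl)}}$ with probability tending to one. Thus $P_0(\Omega_n)\to1$, and Theorem \ref{thm:main} applies. \qed

\end{document}
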